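\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\title[Samplers without Curvature Conditions]{Geometric Ergodicity of Piecewise Deterministic Samplers without Curvature Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The convergence to equilibrium of the bouncy particle sampler and of the zig-zag process is studied for a target density proportional to $\exp(-U)$ on $\R^d$. The known criteria for exponential convergence put conditions on the Hessian of $U$. For the bouncy particle sampler with any positive refreshment rate, we show that a first order condition is enough, for instance $\liminf x\cdot\nabla U(x)/|x|>0$. When $U$ is a polynomial, or any $C^1$ semialgebraic function, the problem is solved completely: the sampler is geometrically ergodic if and only if $U$ grows at least linearly. The proof constructs a Lipschitz vector field along which $U$ increases, using curves that go to infinity and the finiteness principle of Fefferman and Shvartsman. The zig-zag process behaves differently. We give an analytic, semialgebraic, convex potential with superlinear growth for which it is not geometrically ergodic, whatever its refreshment rate.
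\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Our subject is the long time behavior of two Markov processes $(X_t,V_t)$ that are used to sample a probability distribution
\[
\pi(\mathrm{d}x)\propto e^{-U(x)}\dd x
\]
on $\R^d$. In both cases the position $X_t$ moves in a straight line with velocity $V_t$, and the velocity jumps at random instants.
\begin{enumerate}
\item In the \emph{bouncy particle sampler} (BPS) of Peters and de With~\cite{PW} and Bouchard-C\^ot\'e, Vollmer and Doucet~\cite{BVD}, the velocity $v$ is reflected on the level set of $U$ at rate $(v\cdot\nabla U)_+$.
\item In the \emph{zig-zag process} of Bierkens, Fearnhead and Roberts~\cite{BFR}, the coordinate $v_i\in\{-1,1\}$ changes sign at rate $(v_i\partial_iU)_+$.
\end{enumerate}
Additional jumps at a constant rate are called \emph{refreshments}. The basic question is to decide for which potentials $U$ these processes converge exponentially fast.

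\subsection{Curvature Conditions}
Drift conditions for the BPS were first obtained by Deligiannidis, Bouchard-C\^ot\'e and Doucet~\cite{DBD}. They need a bounded Hessian or, for thin tails, a position-dependent refreshment rate. Durmus, Guillin and Monmarch\'e~\cite{DGM} weakened these assumptions to comparisons between $\nabla^2U$, $\nabla U$ and $U$. For the zig-zag process, Bierkens, Roberts and Zitt~\cite{BRZ} assume that $\|\nabla^2U\|/|\nabla U|$ and $|\nabla U|/U$ vanish at infinity.

A second group of results is in $L^2$. Andrieu, Durmus, N\"usken and Roussel~\cite{ADNR} assume that the Hessian is bounded below and that $\Delta U$ is controlled by $|\nabla U|^2$. Lu and Wang~\cite{LW} obtain explicit rates from a Poincar\'e inequality and a bound $\|\nabla^2U\|\le C(1+|\nabla U|)$. Eberle, Guillin, Hahn, L\"orler and Michel~\cite{EGHLM} obtain explicit rates from a Poincar\'e inequality and a lower bound on the Hessian. Second order conditions also appear in the related study of kinetic Langevin operators, see Li~\cite{Li} and, for polynomials, Ben Said~\cite{BS}.

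Such conditions fail in narrow valleys. The Hessian of the Rosenbrock potential $(x_2-x_1^2)^2+x_1^2$, a common test case, is not bounded below, and on the parabola $x_2=x_1^2$ its norm is of the order of $|\nabla U|^2$. For $(x_1^4x_2^2-1)^2+x_1^2+x_2^2$, the Hessian has a negative eigenvalue of the order of $|\nabla U|^4$ along the first axis. To our knowledge, it was not known which polynomial potentials give a geometrically ergodic BPS, nor whether the zig-zag process is geometrically ergodic for every smooth log-concave target.

\subsection{Large States and Virial Fields}
Let $Z$ be a vector field with $Z\cdot\nabla U>0$. Every bounce of the BPS decreases $v\cdot Z(x)$, whatever the curvature of the level set. If $Z$ is bounded and varies slowly at infinity, we call it a \emph{virial field}. The function $v\cdot Z(x)$ is then bounded, so it is not a Lyapunov function, and we use it as a weight in an $L^2$ estimate. The use of such fields is classical. Wu~\cite{Wu} has a condition of this kind for Langevin diffusions, and Palamodov~\cite{Pal} uses related fields to prove the instability of mechanical equilibria. Perturbing the $L^2$ norm is the usual strategy of hypocoercivity, see Dolbeault, Mouhot and Schmeiser~\cite{DMS}.

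The difficulty is to find $Z$. The radial field does not work for the Rosenbrock potential, and a general polynomial may have several curved valleys of very different widths. We do not describe these valleys. A semialgebraic family of \emph{finitely many} large states has a natural scaling direction, its derivative, and this direction has the required properties. A theorem of Fefferman and Shvartsman~\cite{FS} then turns these finite solutions into a global Lipschitz field.

\subsection{Overview of the Paper}
The processes and the notions of convergence are defined in Section~\ref{SecModel}.

\subsubsection{A First Order Criterion}
Theorem~\ref{ThCrit} in Section~\ref{SecCrit} shows that, if $U$ has a virial field, the BPS converges exponentially in $L^2$ and is geometrically ergodic. The potential is only of class $C^1$. The refreshment rate is any positive constant, and the velocity distribution is any isotropic law without an atom at $0$.

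\subsubsection{Semialgebraic Potentials}
Theorem~\ref{ThTame} in Section~\ref{SecTame} shows that, for a $C^1$ semialgebraic potential, each of these two properties is equivalent to
\[
\liminf_{|x|\to+\infty}U(x)/|x|>0.
\]
An oscillating example shows that the equivalence fails for general analytic potentials.

\subsubsection{A Slow Zig-Zag Process}
Theorem~\ref{ThZZ} in Section~\ref{SecZZ} gives a log-concave target on $\R^2$ for which the BPS is geometrically ergodic and the zig-zag process is not. The mechanism is the diffusive motion of the zig-zag process in a narrow oblique valley, which Bierkens, Kamatani and Roberts~\cite{BKR} identified for a family of Gaussian targets. Here it occurs in the tail of a single target.

\medskip
The positive results have two limitations. The rates are not explicit. The bound in total variation holds for almost every initial state, whereas~\cite{DBD,DGM} treat every initial state under their curvature conditions.

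\section{Mathematical Models}\label{SecModel}

\subsection{The Two Samplers}
Throughout, $U$ is a $C^1$ function on $\R^d$ such that $e^{-U}$ is integrable. We put $n(x)=\nabla U(x)/|\nabla U(x)|$, and $n(x)$ is a fixed unit vector when $\nabla U(x)=0$.

\begin{definition}
Let $\lambda>0$, and let $\nu$ be a probability distribution on $\R^d$ which is invariant under the orthogonal group and has no atom at $0$. The BPS satisfies $\dot X_t=V_t$ and, in state $(x,v)$, its velocity has the transitions
\[
v\longrightarrow
\begin{cases}
v-2(v\cdot n(x))\,n(x)&\text{at rate }(v\cdot\nabla U(x))_+,\\
\text{an independent sample of }\nu&\text{at rate }\lambda.
\end{cases}
\]
\end{definition}
The usual choices for $\nu$ are the standard Gaussian law and the uniform law on the unit sphere.

\begin{definition}
Let $\gamma\ge0$, and let $\nu$ be uniform on $\{-1,1\}^d$. The zig-zag process satisfies $\dot X_t=V_t$ and, in state $(x,v)$, the coordinate $v_i$ changes sign at rate $(v_i\partial_iU(x))_++\gamma$.
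\end{definition}
The speed $|V_t|$ is constant between refreshments and the jump rates are locally bounded, so neither process explodes. Both have the invariant distribution $\mu=\pi\otimes\nu$, see Lemma~\ref{LemRev} and~\cite{BFR}. We write $Y_t=(X_t,V_t)$, the semigroup is $(P_t)$, and $\|\cdot\|$ is the norm of $L^2(\mu)$. The letter $C$ denotes a finite constant that may change from line to line.

\subsection{Exponential Convergence and Hitting Times}
\begin{definition}
The process \emph{converges exponentially in $L^2$} if there are $C$ and $c>0$ such that
\[
\|P_tf-\mu(f)\|\le Ce^{-ct}\|f\|,\qquad f\in L^2(\mu),\ t\ge0.
\]
It is \emph{geometrically ergodic} if there are $c>0$ and a $\mu$-almost everywhere finite function $M$ such that $\|P_t(y,\cdot)-\mu\|_{\rm TV}\le M(y)e^{-ct}$ for all $y$ and $t\ge 0$.
\end{definition}
All our negative results are lower bounds on the tail of
\[
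\tau=\inf\{t\ge0:|X_t|\le1\}.
\]

\begin{proposition}\label{PropHit}
If one of the two processes converges exponentially in $L^2$, or is geometrically ergodic, then $\P_\mu(\tau>t)\le Ce^{-ct}$ for some $c>0$ and all $t\ge0$.
\end{proposition}
\begin{proof}
Let $B=\{(x,v):|x|>1\}$, so that $\mu(B)<1$. In the first case the operator $\one_BP_T\one_B$ has norm at most $\mu(B)+Ce^{-cT}$. This is less than $1$ for large $T$, and it suffices to iterate.

In the second case we apply a classical theorem to the kernel $P_1$. Suppose that a Markov kernel $P$ on a Polish space has invariant distribution $\mu$, and that $\|P^k(y,\cdot)-\mu\|_{\rm TV}\le M(y)\theta^k$ with $\theta<1$ and $M$ finite $\mu$-almost everywhere. Then the hitting time of any set of positive measure has an exponential moment under $\P_\mu$. See Nummelin and Tuominen~\cite{NT}, or Theorems~14.3.7, 15.0.1 and~15.2.6 of~\cite{MT}.
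\end{proof}

\subsection{Basic Properties of the BPS}
Define
\[
\Pi f(x,v)=\int f(x,u)\,\nu(\mathrm{d}u),\qquad \cS f(x,v)=f(x,-v).
\]
The next three statements are standard in substance, see~\cite{BVD,DGM,KM}. They are proved in the appendix under our assumptions on $U$ and $\nu$.

\begin{lemma}\label{LemRev}
The BPS leaves $\mu$ invariant. Its semigroup is strongly continuous on $L^1(\mu)$ and $L^2(\mu)$, the adjoint of $P_t$ is $\cS P_t\cS$, and
\begin{equation}\label{EqDiss}
2\lambda\int_0^{+\infty}\|(I-\Pi)P_sf\|^2\dd s\le\|f\|^2,\qquad f\in L^2(\mu).
\end{equation}
\end{lemma}

\begin{lemma}\label{LemSmall}
Let $L>0$ and $K=\{|x|\le L,\ |v|\le L\}$. There are $T,\eps>0$ such that $P_T(y,\cdot)\ge\eps\,\mu(\cdot\cap K)$ for all $y\in K$.
\end{lemma}

\begin{proposition}\label{PropTV}
If the BPS converges exponentially in $L^2$, then it is geometrically ergodic, with a function $M$ in $L^2(\mu)$.
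\end{proposition}

\section{A First Order Criterion for the BPS}\label{SecCrit}

\begin{definition}
A \emph{virial field} for $U$ is a bounded Lipschitz map $Z:\R^d\to\R^d$ such that
\begin{enumerate}
\item the Lipschitz constant of $Z$ on $\{|x|\ge R\}$ tends to $0$ as $R\to+\infty$;
\item $\liminf_{|x|\to+\infty}Z(x)\cdot\nabla U(x)>0$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{ThCrit}
If $U$ has a virial field then, for every $\lambda>0$ and every $\nu$, the BPS converges exponentially in $L^2$ and is geometrically ergodic.
\end{theorem}
\begin{proof}
We show that there is a constant $C$ such that
\begin{equation}\label{EqGoal}
\int_0^t\|P_sf\|^2\dd s\le C\|f\|^2\qquad\text{for all }t\ge0\text{, when }\mu(f)=0.
\end{equation}
Since $\|P_sf\|$ is non-increasing, this gives $\|P_{4C}f\|\le\|f\|/2$, hence exponential convergence in $L^2$. Proposition~\ref{PropTV} then gives geometric ergodicity.

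\subsection*{Step 1. The drift of the virial}
Choose $\rho>0$ with $\nu(|v|\le\rho)>0$, and let $\chi(v)=\one_{\{|v|\le\rho\}}$. By isotropy, the positive constant
\[
m=2\int\chi(v)(v\cdot e)_+^2\,\nu(\mathrm{d}v)
\]
does not depend on the unit vector $e$. Fix $0<c<\liminf Z\cdot\nabla U$ and put $\kappa=cm/2$. Choose $R$ so that, on $\{|x|\ge R\}$, we have $Z\cdot\nabla U\ge c$ and the Lipschitz constant of $Z$ is at most $\kappa/\rho^2$. Define
\[
K_0=\{|x|\le R,\ |v|\le\rho\},\qquad w(x,v)=\chi(v)\,v\cdot Z(x).
\]
The function $w$ is bounded, and the drift of $w(Y_t)$ has three parts.
\begin{enumerate}
\item Between jumps, $t\mapsto w(Y_t)$ is Lipschitz. Its derivative is at most $\kappa$ when $|x|>R$, and at most $C\chi(v)$ everywhere.
\item A bounce preserves $|v|$ and changes $w$ by $-2\chi(v)(v\cdot n)(Z\cdot n)$. After multiplication by the rate, the contribution is $-2\chi(v)(v\cdot n)_+^2\,Z\cdot\nabla U$.
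\item Since $\Pi w=0$, refreshments contribute $-\lambda w$.
\end{enumerate}
The function $Z\cdot\nabla U$ is bounded on $\{|x|\le R\}$. For a large constant $C_0$, the total drift is therefore at most
\[
G=-\kappa+H+C_0\one_{K_0},\qquad\text{where}\quad H=2\kappa-2c\chi(v)(v\cdot n)_+^2-\lambda w.
\]
The function $H$ is bounded, and $\Pi H=2\kappa-cm=0$. The process $w(Y_t)-\int_0^tG(Y_s)\dd s$ is a local supermartingale which is bounded on bounded time intervals. Hence
\begin{equation}\label{EqDrift}
P_hw\le w+\int_0^hP_sG\dd s,\qquad h\ge0.
\end{equation}

\subsection*{Step 2. The virial as a weight}
Let $\psi=\|w\|_\infty+\cS w$, so that $0\le\psi\le2\|w\|_\infty$. For $g\in L^2(\mu)$, Jensen's inequality, Lemma~\ref{LemRev} and Relation~\eqref{EqDrift} give
\begin{align*}
\int\psi\,(P_hg)^2\dd\mu&\le\int\psi\,P_h(g^2)\dd\mu=\int g^2\,\cS P_h\cS\psi\dd\mu\\
&\le\int\psi\,g^2\dd\mu+\int_0^h\!\!\int(\cS G)\,P_s(g^2)\dd\mu\dd s.
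\end{align*}
Put $f_s=P_sf$. Apply this inequality with $h=t/N$ and $g=f_{jh}$, sum over $0\le j<N$, and let $N\to+\infty$. The map $s\mapsto f_s^2$ is continuous in $L^1(\mu)$ and the semigroup is strongly continuous on this space, so we obtain
\begin{equation}\label{EqWeight}
-\int_0^t\!\!\int(\cS G)\,f_s^2\dd\mu\dd s\le2\|w\|_\infty\|f\|^2.
\end{equation}
Since $\Pi\cS H=0$, the function $\cS H$ is orthogonal to $(\Pi g)^2$. Consequently,
\[
\left|\int(\cS H)\,g^2\dd\mu\right|\le2\|H\|_\infty\|g\|\,\|(I-\Pi)g\|\le\frac\kappa2\|g\|^2+C\|(I-\Pi)g\|^2.
\]
With Relations~\eqref{EqWeight} and~\eqref{EqDiss}, this yields
\begin{equation}\label{EqFar}
\frac\kappa2\int_0^t\|f_s\|^2\dd s\le C\|f\|^2+C_0\int_0^t\|\one_{K_0}f_s\|^2\dd s.
\end{equation}

\subsection*{Step 3. The bounded region}
Choose $L$ so large that the set $K$ of Lemma~\ref{LemSmall} contains $K_0$ and $C_0\,\mu(K^c)/\mu(K)\le\kappa/4$. Let $T$ and $\eps$ be given by that lemma. Take $g\in L^2(\mu)$ with $\mu(g)=0$, and let $g_K$ be its mean on $K$. The variance of $g$ under $P_T(y,\cdot)$ is the minimum over constants $u$ of $P_T((g-u)^2)(y)$. Integrating in $y$ gives
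\[
\|g\|^2-\|P_Tg\|^2\ge\eps\mu(K)\int_K(g-g_K)^2\dd\mu.
\]
Moreover $\mu(K)|g_K|=|\int_{K^c}g\dd\mu|\le\mu(K^c)^{1/2}\|g\|$. It follows that
\[
C_0\|\one_{K_0}g\|^2\le C\left(\|g\|^2-\|P_Tg\|^2\right)+\frac\kappa4\|g\|^2.
\]
We insert this bound in Relation~\eqref{EqFar} with $g=f_s$. Since
\[
\int_0^t\left(\|f_s\|^2-\|f_{s+T}\|^2\right)\dd s\le T\|f\|^2,
\]
Relation~\eqref{EqGoal} follows.
\end{proof}

\begin{corollary}\label{CorRad}
If $\liminf_{|x|\to+\infty}x\cdot\nabla U(x)/|x|>0$, then the BPS converges exponentially in $L^2$ and is geometrically ergodic. This holds in particular when $U$ is convex.
\end{corollary}
\begin{proof}
The map $x/\max(1,|x|)$ is a virial field. A convex function such that $e^{-U}$ is integrable grows at least linearly, and it satisfies $x\cdot\nabla U(x)\ge U(x)-U(0)$.
\end{proof}
For convex potentials this statement is close to the results of~\cite{ADNR,LW,EGHLM}, which are quantitative and need more regularity. In general its hypothesis allows arbitrarily fast oscillations in the angular directions.

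\section{Semialgebraic Potentials}\label{SecTame}
A function is \emph{semialgebraic} when its graph is defined by finitely many polynomial equations and inequalities. Polynomials are the main examples.

\begin{theorem}\label{ThTame}
Let $U$ be $C^1$ and semialgebraic, with $e^{-U}$ integrable. For every $\lambda>0$ and every $\nu$, the following properties are equivalent.
\begin{enumerate}
\item $\liminf_{|x|\to+\infty}U(x)/|x|>0$.
\item $U$ has a virial field.
\item The BPS converges exponentially in $L^2$.
\item The BPS is geometrically ergodic.
\end{enumerate}
\end{theorem}
Both polynomials of the introduction satisfy the first property. The proof uses the following facts, see~\cite{BCR} and Chapter~6 of~\cite{vdD}.
\begin{itemize}
\item Sets defined by first order formulas from semialgebraic data are semialgebraic. In particular, $\nabla U$ is semialgebraic.
\item A semialgebraic family of non-empty sets has a semialgebraic selection.
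\item A semialgebraic function $h$ on a half-line either vanishes for large $s$, or has a convergent Puiseux expansion at infinity. In the second case, $h(s)\sim cs^\alpha$ with $c\ne0$, and $sh'(s)/h(s)\to\alpha$.
\item A continuous semialgebraic function on $\R^d$ has at most polynomial growth.
\end{itemize}

\subsection{A Scaling Picture for Finitely Many States}
\begin{lemma}\label{LemFinite}
Let $U$ be $C^1$ and semialgebraic, with $\liminf U(x)/|x|>0$, and let $N\ge1$. There is $s\ge1$ with the following property. For all $x_1,\ldots,x_N\in\R^d$ of norm at least $s$, there are $\xi_1,\ldots,\xi_N\in\R^d$ such that, for all $k$ and $l$,
\begin{equation}\label{EqSel}
|\xi_k|\le s|x_k|,\qquad\xi_k\cdot\nabla U(x_k)\ge|x_k|,\qquad|\xi_k-\xi_l|\le s|x_k-x_l|.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that the property fails for every $s\ge1$. The configurations for which it fails form a semialgebraic family of non-empty sets indexed by $s$. Hence there is a semialgebraic map $s\mapsto(x_1(s),\ldots,x_N(s))$, with $|x_k(s)|\ge s$, such that~\eqref{EqSel} has no solution for any $s\ge1$.

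Choose $\eta>0$ such that $U(x)\ge\eta|x|$ for large $|x|$. For large $s$, define
\[
\xi_k(s)=\frac2\eta\,s\,x_k'(s).
\]
The Puiseux expansions of the coordinates of $x_k(s)$ and of $x_k(s)-x_l(s)$ give a constant $C$, independent of $s$, such that
\[
|\xi_k(s)|\le C|x_k(s)|,\qquad|\xi_k(s)-\xi_l(s)|\le C|x_k(s)-x_l(s)|
\]
for large $s$. The function $h_k(s)=U(x_k(s))$ is semialgebraic and eventually at least $\eta s$, so its exponent is at least $1$. For large $s$ we therefore have
\[
\xi_k(s)\cdot\nabla U(x_k(s))=\frac2\eta\,s\,h_k'(s)\ge\frac{h_k(s)}\eta\ge|x_k(s)|.
\]
When in addition $s\ge C$, these vectors solve~\eqref{EqSel}. This is a contradiction.
\end{proof}

\subsection{A Global Field}
The next result is Theorem~1.1 of~\cite{FS}.
\begin{theorem}[Fefferman--Shvartsman]\label{ThFS}
Let $\mathcal M$ be a metric space and, for $x\in\mathcal M$, let $F(x)$ be a non-empty compact convex subset of $\R^d$. Suppose that the restriction of $F$ to every set of at most $2^d$ points has an $s$-Lipschitz selection. Then $F$ has a selection on $\mathcal M$ with Lipschitz constant at most $\gamma_ds$, where $\gamma_d$ depends only on $d$.
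\end{theorem}

\begin{proof}[Proof of Theorem~\ref{ThTame}]
Assume~(1), and let $s$ be given by Lemma~\ref{LemFinite} for $N=2^d$. On $\mathcal M=\{|x|\ge s\}$, define
\[
F(x)=\{\xi\in\R^d:|\xi|\le s|x|,\ \xi\cdot\nabla U(x)\ge|x|\}.
\]
These sets are compact and convex. By the lemma they are non-empty and satisfy the hypothesis of Theorem~\ref{ThFS}. Let $\Phi$ be a Lipschitz selection. For $|x|,|x'|\ge R\ge s$,
\[
\left|\frac{\Phi(x)}{|x|}-\frac{\Phi(x')}{|x'|}\right|\le\frac{(\gamma_d+1)s}{R}\,|x-x'|.
\]
Put $Z(x)=\min(1,|x|/s-1)\,\Phi(x)/|x|$ on $\mathcal M$, and $Z=0$ elsewhere. This map is bounded and Lipschitz, and $Z\cdot\nabla U\ge1$ for $|x|\ge2s$. It is a virial field, which proves~(2).

Theorem~\ref{ThCrit} gives (2)$\Rightarrow$(3), and Proposition~\ref{PropTV} gives (3)$\Rightarrow$(4).

Finally, suppose that~(1) fails. There are points $x_k$ with $|x_k|\to+\infty$ and $U(x_k)\le o(|x_k|)$. Since $|\nabla U|$ has polynomial growth, there is $q>0$ such that, for large $k$, we have $U\le U(x_k)+1$ on the ball with center $x_k$ and radius $|x_k|^{-q}$. Hence
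\[
\pi(|x|\ge|x_k|-1)\ge e^{-o(|x_k|)}.
\]
Fix $\rho$ with $\nu(|v|\le\rho)>0$, and let $t_k=(|x_k|-3)/\rho$. The refreshments that give a speed greater than $\rho$ form a Poisson process of rate $\lambda\nu(|v|>\rho)$, independent of $Y_0$. Therefore
\[
\P_\mu(\tau>t_k)\ge\nu(|v|\le\rho)\exp\left(-\lambda\nu(|v|>\rho)\,t_k-o(t_k)\right).
\]
The rate $\lambda\nu(|v|>\rho)$ is arbitrarily small for large $\rho$. By Proposition~\ref{PropHit}, property~(4) fails.
\end{proof}

\subsection{An Oscillating Potential}
The next target is a bounded perturbation of a log-concave distribution, so it satisfies a Poincar\'e inequality. It shows that ``semialgebraic'' cannot be replaced by ``analytic'' in Theorem~\ref{ThTame}.

\begin{proposition}
Let $d=1$, let $\nu$ be uniform on $\{-1,1\}$, and let $U(x)=\sqrt{1+x^2}+\sin(x^2)$. For every $\lambda>0$, the BPS neither converges exponentially in $L^2$ nor is geometrically ergodic.
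\end{proposition}
\begin{proof}
With $W(x)=\sin(x^2)$, define
\[
f(x,v)=\int_0^x\left(|U'(u)|+\lambda\right)e^{W(u)}\dd u+v\,e^{W(x)}.
\]
The drift of $f(Y_t)$ is $(W'-U')e^W$, which is bounded. Its jumps are bounded and occur at a rate at most $C(1+|x|)$.

Start from $x\in[2k,2k+1]$ with $k$ large. For $X_t$ to leave $(k,3k)$, the value of $f$ must change by at least $c_1k^2$, for some $c_1>0$. Let $t=c_2k^2$ with $c_2$ small. Up to time $t$, and before the exit, the drift contributes at most $c_1k^2/2$ and the martingale part has variance at most $Ck^3$. By Doob's inequality, the process stays in $(k,3k)$ until time $t$ with probability at least $1/2$. Thus $\P_\mu(\tau>c_2k^2)\ge e^{-2k-C}$, and Proposition~\ref{PropHit} applies.
\end{proof}

\section{A Log-Concave Target with a Slow Zig-Zag Process}\label{SecZZ}

\subsection{The Potential}
On $\R^2$ we use the coordinates $a=x_1-x_2$ and $b=x_1+x_2$. With $A=\sqrt{1+a^2}$, define
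\begin{equation}\label{EqU}
U=\max_{r>0}\left(r^{1/15}A+rb^2-r^2\right).
\end{equation}
This function is semialgebraic, and it is convex as a supremum of convex functions. The expression to be maximized is strictly concave in $r$. Its maximizer $r=r(a,b)$ is the solution of
\begin{equation}\label{Eqr}
\frac1{15}\,r^{-14/15}A+b^2=2r.
\end{equation}
By the implicit function theorem, $r$ and $U$ are real analytic. Relation~\eqref{Eqr} gives
\begin{equation}\label{Eqr0}
r(a,0)=(A/30)^{15/29},\qquad r(a,0)\le r(a,b)\le r(a,0)+b^2/2,
\end{equation}
and its derivative with respect to $a$ gives $|\partial_ar|\le15r/(14A)\le2r$. We denote
\[
\alpha=\partial_aU=r^{1/15}a/A,\qquad\beta=\partial_bU=2rb,
\]
so that $\partial_1U=\beta+\alpha$, $\partial_2U=\beta-\alpha$ and $|\partial_a\beta|\le2|\beta|$.

The choices $r=r(a,0)$ and $r=b^2/2$ in~\eqref{EqU} show that $U\ge29(A/30)^{30/29}$ and $U\ge b^4/4$. In particular $U(x)/|x|\to+\infty$. By Corollary~\ref{CorRad}, the BPS with this target is geometrically ergodic.

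\begin{theorem}\label{ThZZ}
For the potential~\eqref{EqU} and every $\gamma\ge0$, there is a constant $C$ such that the zig-zag process satisfies
\[
\P_\mu(\tau>t)\ge\exp\left(-Ct^{30/31}\right)
\]
for all large $t$. It neither converges exponentially in $L^2$ nor is geometrically ergodic.
\end{theorem}

\subsection{A Slow Return along the Valley}
Put $p=(v_1-v_2)/2$ and $q=(v_1+v_2)/2$, so that $\dot a=2p$ and $\dot b=2q$. Exactly one of $p$ and $q$ is non-zero, and each flip changes $p$ by $\pm1$. The particle thus moves either along the valley $\{b=0\}$ or across it. A long flight along the valley is possible only very close to its bottom, and we forbid such flights at a small cost.

\begin{proof}[Proof of Theorem~\ref{ThZZ}]
Let $\sigma$ be a large parameter. Constants may depend on $\gamma$, but not on $\sigma$. Define $k>0$ by $r(k,0)=\sigma^{15}$, so that $k\sim30\sigma^{29}$. Put
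\[
b_0=\sigma^{-12},\qquad\delta=\sigma^{-8},\qquad t=c_0\sigma^{31},
\]
where the constant $c_0>0$ is chosen below. We call $\{|b|<b_0\}$ the \emph{band}.

The total flip rate $\Lambda$ is at most $2(|\alpha|+|\beta|+\gamma)$. For $a\in[k,3k]$, Relation~\eqref{Eqr0} gives $r\ge\sigma^{15}$, and also $r\le2\sigma^{15}$ when $|b|\le1$. In this range of $a$ we therefore have
\begin{align}
|\beta|\ge2\sigma^3\quad&\text{and}\quad|\alpha|\le\sigma^{-2}|\beta|&&\text{if }|b|\ge b_0,\label{EqOut}\\
\Lambda\le C(\sigma+\sigma^{15}|b|)\quad&\text{and}\quad U\le C\sigma^{30}&&\text{if }|b|\le1.\label{EqIn}
\end{align}
The initial state $y$ has $a\in[2k,2k+1]$ and $b\in[1/2,1]$. By~\eqref{EqIn}, the set of these states has $\mu$-measure at least $\exp(-C\sigma^{30})$. Let $\theta$ be the exit time of $a$ from $(k,3k)$.

\subsection*{Step 1. A modified process}
Let $\widetilde\P_y$ be the law of the process in which all flips inside the band are suppressed. The coordinate $b$ is constant when $p\ne0$. Under $\widetilde\P_y$ the particle is thus in the band only when $p=0$, and each crossing of the band lasts $b_0$.

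Restricting the original process to the paths without a flip in the band gives
\begin{equation}\label{EqGirs}
\P_y(\theta>t)\ge\widetilde\E_y\left[\one_{\{\theta>t\}}\exp\left(-\int_0^t\Lambda(Y_s)\one_{\{|b_s|<b_0\}}\dd s\right)\right].
\end{equation}

\subsection*{Step 2. The motion along the valley}
Define $S=a+2p/|\beta|$, with $S=a$ when $p=0$. Under $\widetilde\P_y$, the process $S$ is constant during each crossing of the band. Outside the band, the drift of $v_i$ is $-\partial_iU-v_i|\partial_iU|-2\gamma v_i$. The drift of $p$ is therefore
\[
-\alpha-\tfrac12\left(v_1|\beta+\alpha|-v_2|\beta-\alpha|\right)-2\gamma p=-p|\beta|+D,\qquad|D|\le2|\alpha|+2\gamma.
\]
Since $pq=0$, the drift of $S$ outside the band is
\[
2p+4p^2\,\partial_a\frac1{|\beta|}+\frac2{|\beta|}\left(-p|\beta|+D\right)=4p^2\,\partial_a\frac1{|\beta|}+\frac{2D}{|\beta|}.
\]
By~\eqref{EqOut} and the bound $|\partial_a\beta|\le2|\beta|$, its absolute value is at most $C\sigma^{-2}$ before time $\theta$. The jumps of $S$ have size $2/|\beta|$ and total rate at most $4|\beta|$. The predictable quadratic variation of its martingale part thus grows at a rate at most $C\sigma^{-3}$. Moreover $|S-a|\le\sigma^{-3}$.

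Choose $c_0$ so small that the drift contributes at most $k/4$ up to time $t\wedge\theta$. On the event $\{\theta\le t\}$, the martingale part must then reach $k/2$ in absolute value. Doob's inequality gives
\begin{equation}\label{EqStay}
\widetilde\P_y(\theta\le t)\le C\sigma^{-3}t/k^2\le1/4
\end{equation}
for large $\sigma$.

\subsection*{Step 3. The time spent in the band}
Consider an instant before $t\wedge\theta$ at which the particle leaves the band. Until its next flip, $a$ is constant and $|b|$ increases at speed $2$. By~\eqref{EqIn}, the conditional probability of a flip during the next $\delta$ units of time is at most
\[
C\delta\left(\sigma+\sigma^{15}(b_0+2\delta)\right)\le C/\sigma\le1/2.
\]
The intervals of length $\delta$ without a flip that arise in this way are disjoint and contained in $[0,t+\delta]$. There are at most $t/\delta+1$ of them. The expected number of exits from the band before $t\wedge\theta$ is therefore at most $2(t/\delta+1)$.

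It follows that the expected time spent in the band before $t\wedge\theta$ is at most $b_0(2t/\delta+3)\le3\sigma^{-4}t$. By Markov's inequality, this time is at most $12\sigma^{-4}t$ with probability at least $3/4$.

\medskip
In the band we have $\Lambda\le C\sigma^3$, by~\eqref{EqIn}. Relations~\eqref{EqGirs} and~\eqref{EqStay} now give
\[
\P_y(\theta>t)\ge\tfrac12\exp(-Ct/\sigma)\ge\exp(-C\sigma^{30}).
\]
Since $\tau\ge\theta$, integration over the initial states yields $\P_\mu(\tau>c_0\sigma^{31})\ge\exp(-C\sigma^{30})$ for all large $\sigma$. This is the required bound. The last assertion follows from Proposition~\ref{PropHit}.
\end{proof}

\appendix
\section{Technical Proofs}

\subsection{Proof of Lemma~\ref{LemRev}}
Let $(P^0_t)$ be the semigroup without refreshment. An initial state and bounce times $0<t_1<\cdots<t_k<t$ determine a path $(x_s,v_s)$. The probability density of these times is
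\[
\prod_{j=1}^k\left(v_{t_j-}\cdot\nabla U(x_{t_j})\right)_+\ \exp\left(-\int_0^t\left(v_s\cdot\nabla U(x_s)\right)_+\dd s\right).
\]
For fixed times, the map $(x_0,v_0)\mapsto(x_t,-v_t)$ preserves $\mathrm{d}x\otimes\nu$. Indeed, it is a composition of shears $(x,v)\mapsto(x+uv,v)$ and of maps that fix $x$ and act orthogonally on $v$.

The reversed path $(x_{t-s},-v_{t-s})$ has bounce times $t-t_j$. Its density has the same product of rates, and its exponential factor has negative parts in place of positive parts. Since $\int_0^tv_s\cdot\nabla U(x_s)\dd s=U(x_t)-U(x_0)$, the two densities become equal after multiplication by $e^{-U(x_0)}$ and $e^{-U(x_t)}$ respectively. Integrating, and summing over $k$, gives
\[
\int f\,P^0_tg\dd\mu=\int g\,\cS P^0_t\cS f\dd\mu
\]
for bounded measurable $f$ and $g$. The choice $f=1$ shows that $\mu$ is invariant, so $(P^0_t)$ is a contraction semigroup on $L^1(\mu)$ and $L^2(\mu)$. It is strongly continuous because the paths are right-continuous and bounded continuous functions are dense.

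Conditioning on the refreshment times shows that $(P_t)$ is the perturbation of $(P_t^0)$ by the bounded operator $\lambda(\Pi-I)$. This operator is self-adjoint and commutes with $\cS$. The adjoint formula, the invariance of $\mu$ and strong continuity therefore hold for $(P_t)$. The generator of $(P^0_t)$ is dissipative, so, for $f$ in its domain,
\[
\frac{\mathrm{d}}{\mathrm{d}t}\|P_tf\|^2\le-2\lambda\|(I-\Pi)P_tf\|^2.
\]
Integration and a density argument give Relation~\eqref{EqDiss}.\qed

\subsection{Proof of Lemma~\ref{LemSmall}}
Choose $\rho>0$ with $\nu(\rho/2\le|v|\le\rho)>0$, and then $T$ with $(T-2)\rho/2>4L$. Start from $(x,v)\in K$. We keep only the paths on $[0,T]$ with no bounce and exactly three refreshments, at times $t_1<t_2<t_3$ with $t_1<1$ and $t_3>T-1$. We also require that the new velocities $u_1,u_2,u_3$ satisfy $|u_1|,|u_2|\in[\rho/2,\rho]$ and $|u_3|\le L$. These paths stay in a fixed bounded set so, given the refreshments, the probability of no bounce is bounded below.

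With $\ell=t_3-t_1$ and $s=t_2-t_1$, we have $V_T=u_3$ and
\[
X_T=x+t_1v+\Delta+(T-t_3)u_3,\qquad\Delta=su_1+(\ell-s)u_2.
\]
Fix all variables except $s$ and the direction of $u_1$, which are independent and uniformly distributed. The map from these two variables to $\Delta$ is Lipschitz on $[0,\ell]\times\mathbb S^{d-1}$, with a uniformly bounded constant.

Its image contains every point $z$ with $|z|\le4L$. Indeed, the function $s\mapsto|z-(\ell-s)u_2|-s|u_1|$ is positive at $0$ and negative at $\ell$, so it has a zero in $(0,\ell)$, and this zero determines a suitable direction.

A Lipschitz map increases $d$-dimensional Hausdorff measure by at most a constant factor. The conditional law of $\Delta$ therefore dominates a fixed multiple of Lebesgue measure on $\{|z|\le4L\}$. The same is then true of $X_T$ on $\{|z|\le L\}$. We conclude by integrating over the other variables, since $e^{-U}$ is bounded on this ball.\qed

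\subsection{Proof of Proposition~\ref{PropTV}}
Take $K$, $T$ and $\eps$ as in Lemma~\ref{LemSmall}, with $\mu(K)>0$, and let $\mu_K=\mu(\cdot\,|\,K)$. The kernel
\[
Q(y,\cdot)=P_T(y,\cdot)-\eps\one_K(y)\,\mu(\cdot\cap K)
\]
satisfies $0\le Q\le P_T$ and $\|Q1\|<1$. Since $|Q^{j+1}f|\le QP_{jT}|f|$, exponential convergence in $L^2$ gives
\[
\|Q^{j+1}f\|\le\left(\|Q1\|+Ce^{-cjT}\right)\|f\|.
\]
The spectral radius of $Q$ on $L^2(\mu)$ is thus less than $1$. Choose $\zeta<1$ larger than both this radius and $e^{-cT}$. Then $M_0=\sum_{j\ge0}\zeta^{-j}Q^j1$ belongs to $L^2(\mu)$.

We have the decomposition
\[
P_{NT}(y,\cdot)=Q^N(y,\cdot)+\sum_{j=0}^{N-1}\omega_j(y)\,\mu_KP_{(N-1-j)T},
\]
where $\omega_j=\eps\mu(K)\,Q^j\one_K\le Q^j1$ and $Q^N1+\sum_{j<N}\omega_j=1$. The measure $\mu_K$ has a bounded density with respect to $\mu$, so $\|\mu_KP_t-\mu\|_{\rm TV}\le Ce^{-ct}$. It follows that
\[
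\|P_{NT}(y,\cdot)-\mu\|_{\rm TV}\le CM_0(y)\,\zeta^N.
\]
The total variation distance to $\mu$ is non-increasing in time, which completes the proof.\qed

\end{document}
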